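# Convex moment polytopes without a torus action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vũ Ngọc attached rational convex polygons to an almost-toric system in dimension four, assuming that one component is a proper momentum map for a circle action. We remove the circle action. The vertical cuts become broken lines, one for each focus-focus fibre. On a compact manifold with an elliptic-elliptic point, every ordering of these fibres and every choice of directions for the cuts yields a convex polygon. More generally, we give a necessary and sufficient condition for a polygon other than the whole plane to exist. In higher dimensions we obtain convex polytopes for compact toric-focus systems with simply connected base and abelian monodromy.

**Keywords:** moment polytope, almost-toric system, focus-focus singularity, monodromy, integral affine structure.

## 1. Introduction

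The momentum map of a Hamiltonian torus action on a compact connected symplectic manifold has a convex polytope as its image [A, GS]. An integrable system carries a torus action near each regular compact fibre, but monodromy usually prevents these actions from fitting together. One may ask whether a convex polytope survives all the same.

The natural class for this question is that of *almost-toric* momentum maps. These are the proper integrable systems $\Phi:M^4\to\mathbb R^2$ whose singularities are non-degenerate and have no hyperbolic block. The space $B$ of components of fibres of $\Phi$ is then an integral affine surface, with singular points called *nodes* at the focus-focus fibres. Two half-lines fixed by the local monodromy, the *eigen half-lines*, leave each node.

Vũ Ngọc [V] answered the question when $\Phi=(J,H)$ is *semi-toric*, meaning that $J$ is a proper momentum map for an $S^1$-action. He cuts $B$ along one eigen half-line at each node and shows that, whichever half-lines are chosen, action variables map $B$ homeomorphically onto a rational convex polygon. These polygons underlie the classification in [PV].

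Later versions of his theorem keep the circle action. The papers [PRV, HSSS] weaken the properness of $J$, and convexity can then be lost. Systems with $n$ degrees of freedom and a $\mathbb T^{n-1}$-action are studied in [W, RWZ, ST]. Without any global action, Ratiu, Wacheux and Zung [RWZ] prove an intrinsic convexity theorem for compact two-dimensional bases with boundary: any two points are joined by a straight line. This does not produce a polygon.

The difficulty was pointed out by Leung and Symington [LS]: there may be no disjoint straight cuts from the nodes to the boundary. Eigenlines can cross each other, cross themselves, or close up. In [LS] this is avoided by changing the symplectic form. We keep $M$ and $\Phi$ fixed and let a cut bend where it meets an earlier one.

**Theorem** (Theorem 4.2 and Corollary 4.3). *Let $\Phi$ be almost-toric on a compact connected 4-manifold, with at least one elliptic-elliptic point. Order the nodes arbitrarily and choose either eigen half-line at each. These choices give one broken cut from each node to $\partial B$, and a homeomorphism $f$ from $B$ onto a rational convex polygon. Off the cuts, $f$ is a system of action variables. Across a cut, $df$ jumps by the shear given by the multiplicity of its node.*

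Neither compactness nor the elliptic-elliptic point is needed for existence.

**Theorem** (Theorem 4.2 and Proposition 4.5). *An almost-toric momentum map has such a polygon, different from $\mathbb R^2$, if and only if $B$ is simply connected, $\partial B\neq\emptyset$, and outside a compact set there are single-valued action variables that tend to infinity.*

Semi-toric systems satisfy these conditions, and for them we recover the polygons of [V].

In dimension six the corresponding statement is false (Section 7.3), so a further hypothesis is needed. The following one allows the symmetry torus to have dimension much smaller than $n-1$.

**Theorem** (Theorem 6.1). *In any dimension, a compact toric-focus system with simply connected base and abelian monodromy has a rational convex moment polytope for each choice of a side along each sheet of the focus locus.*

Our basic move is Symington's nodal slide [Sy]. Successive slides with crossing trails, and the rule by which the trails bend, appear in Schmitz's nodal tangles [Sc], where a normal form is obtained for a class of bases containing the Delzant polygons. What has to be proved here is that a node pushed in either direction eventually leaves the base, although it alters the affine structure as it moves. The auxiliary concave function used for this is modelled on the tropical wave fronts of [MS] and the height function of [Sc]; compare also the concave invariant of [STV].

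## 2. The base of an almost-toric momentum map

Write $x_+=\max(x,0)$. A *cone* is $\mathbb R^2$, or an intersection with non-empty interior of one or two closed rational half-planes through $0$. For an integer $k\ge1$, let $N_k$ be the plane with the following integral affine structure off the origin:
$$
(x,y)\ \text{ is a chart off } L^+=\{x=0,\ y\ge0\},
$$
$$
(x,\,y+kx_+)\ \text{ is a chart off } L^-=\{x=0,\ y\le 0\}.
$$
The *eigen half-lines* $L^\pm$ are exchanged by the automorphism $(x,y)\mapsto(x,-y-kx_+)$.

**Definition 2.1.** A *nodal surface* is a surface $S$ with boundary, with an integral affine structure off a discrete set, such that every point has a neighbourhood isomorphic to a neighbourhood of $0$ in a cone or in some $N_k$. Points modelled on $N_k$ are *nodes of multiplicity $k$*. The other interior points are *regular*. Boundary points whose cone is not a half-plane are *corners*.

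Let $M$ be a connected symplectic 4-manifold, $\Phi$ an almost-toric momentum map, and $\pi:M\to B$ the projection onto the space of components of its fibres. If the fibres are connected then $B=\Phi(M)$; see [Si] for criteria.

The following fact is standard ([Sy, §§4–5], [LS, §3]; for continuity of the actions at a node see [V, proof of Theorem 3.8]).

**Proposition 2.2.** *Action variables make $B$ a nodal surface. Boundary points correspond to elliptic fibres, corners to elliptic-elliptic points, and nodes of multiplicity $k$ to fibres with $k$ focus-focus points.*

The local models are invariant under dilations, so half-lines and sectors at a point make sense. A sector develops into the plane, so its angle can be compared with $\pi$. A sector of angle $\pi$ will be called a *half-plane*.

**Lemma 2.3.** *Let two half-lines at an interior point $z$ bound the sectors $H$ and $H'$.*

1. *If $H$ is a half-plane, then $H'$ has angle at most $\pi$. The inequality is strict exactly when $z$ is a node and $H$ contains an eigen half-line in its interior.*
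2. *If $H$ has angle greater than $\pi$, then $H'$ has angle less than $\pi$.*

*Proof.* Only nodes need attention. The function $x$ is linear on the half-plane $H$. If it vanishes on $\partial H$, the two sectors are $\{\pm x\geq0\}$. Otherwise it vanishes on a single interior half-line, which we may take to be $L^+$. Then $H=\{y+kx_+\ge sx\}$ for some $s$, and $H'=\{y\le sx-kx_+\}$ is strictly convex in the first chart. For item 2, apply item 1 to a half-plane strictly contained in $H$. ∎

A path is *straight* if:

- it meets $\partial S$ at most at its ends;
- off the nodes it is affine, with primitive integral velocity;
- wherever it passes through a node, one of the two sectors it bounds is a half-plane.

A *ray* is a straight path that starts at an interior point and cannot be prolonged. It *escapes* if it is defined for all positive times and eventually leaves every compact set.

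**Definition 2.4.** A nodal surface $S$ is *admissible* if it is connected and simply connected, $\partial S\ne\emptyset$, and there are a compact set $K_0$ and a map $A:S\setminus K_0\to\mathbb R^2$ such that $A$ is locally an integral affine chart and $|A(p)|\to\infty$ as $p$ leaves every compact subset of $S$.

An admissible surface has finitely many nodes. A compact nodal surface is admissible exactly when it is a disc.

We shall use the local-to-global principle of Condevaux, Dazord and Molino, in the following special case of [BK].

**Theorem 2.5.** *Let $X$ be a connected Hausdorff space and $f:X\to\mathbb R^d$ a proper continuous map. Suppose that near each point $f$ is, up to a homeomorphism of the source, the restriction of an affine map to a neighbourhood of the vertex in a convex polyhedral cone. Then $f(X)$ is convex, the fibres of $f$ are connected, and $f$ is open onto its image.*

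If such an $f$ is locally injective, it is therefore a homeomorphism onto a closed convex set.

## 3. Straight lines in the base

The aim of this section is the following result.

**Proposition 3.1.** *Let $S$ be admissible. If $S$ is non-compact or has a corner, then:*

1. *Every ray ends on $\partial S$ or escapes.*
2. *Let $\gamma$ be a ray with initial time $a$. If $\gamma(a)=\gamma(T)$ for some $T>a$ and $\gamma$ is injective on $(a,T]$, then $\gamma$ is injective on $\{t>a\}$.*

*If $S$ is compact and has no corner, then:*

3. *Some ray leaving a node along an eigen half-line is injective and ends on $\partial S$.*

### Concave functions

A continuous function is *concave* if it is concave in the charts at regular points. It suffices to check this off a finite set, because every segment is a limit of segments avoiding that set. A concave function is also concave along straight paths through nodes: approximate the path by parallel segments in the half-plane that it bounds. A concave function is *tropical* if its differential is integral almost everywhere.

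Cover a compact set $Q\subset\operatorname{int}S$ by finitely many small convex charts, using the two half-discs $\{\pm x\ge0\}$ at a node. Through each point of these charts, in each coordinate direction, a straight path extends a fixed length both ways. Hence:

> **(L)** A bound on $|g|$ near $Q$ gives a bound on the partial derivatives of a concave function $g$ in these charts.

In each chart a tropical function thus has finitely many slopes, so it is the minimum of finitely many affine functions. In particular, $g-g(z)$ is positively homogeneous near any interior point $z$.

**Lemma 3.2.** *Let $g$ be tropical, $z$ an interior point, and $c=g(z)$. Near $z$, one of the following holds:*

- *(a) $g$ is constant;*
- *(b) $\{g\ge c\}$ is the point $z$ or a half-line;*
- *(c) $\{g\geq c\}$ is a line separating two half-planes;*
- *(d) $\{g\ge c\}$ is a sector of angle at most $\pi$, in whose interior either $g\equiv c$ or $g>c$.*

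*Moreover, $g$ is affine on a local component of $\{g<c\}$ or of $\{g>c\}$ if and only if that component is a half-plane.*

*Proof.* If $z$ is a local minimum, then $g$ is constant on short straight paths through $z$, which gives (a). If $z$ is a strict local maximum, we are in case (b).

Otherwise $\{g<c\}$ is a non-empty union of open sectors. Each has angle at least $\pi$, since a concave function equal to $c$ on the sides of a strictly convex sector is at least $c$ inside it. Lemma 2.3 leaves only (b), (c) and (d). The alternative in (d) follows from concavity.

On a half-plane, a concave homogeneous function vanishing on the boundary line is linear, by superadditivity. Conversely, a sector on which a linear function has constant sign, and on whose sides it vanishes, is a half-plane. Finally, $g$ cannot be affine around a strict maximum, since a punctured neighbourhood contains both sides of a half-plane. ∎

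**Lemma 3.3.** *A compact nodal disc $D$ carries a piecewise affine tropical function $F\ge0$ that vanishes exactly on $\partial D$ and is constant on no open set.*

*Proof.* Let $Z\subset D$ be a compact subsurface that is a rational sector of angle at most $\pi$ near each of its boundary points. Near such a point, let $\lambda$ be the minimum of the one or two primitive affine functions defining the sector. These germs agree along $\partial Z$. For small $\delta>0$, the function $\min(\lambda,\delta)$ extends by the constant $\delta$ to a tropical function $h_{Z,\delta}$ on $Z$.

Fix $g_0=h_{D,\delta}$. Let $\mathcal G$ be the set of tropical functions $g$ on $D$ such that
$$
\min(g,\delta)=g_0,\qquad dg\ne0\ \text{ almost everywhere on }\{g<\max g\}.
$$
It contains $g_0$.

We claim that $\mathcal G$ is compact in the uniform topology. If $q$ is the midpoint of a segment that starts at $p$ and avoids the nodes, then $g(p)\le2g(q)$. So every regular point has a neighbourhood on which $\sup g\le2\inf g$. The regular set is connected and $g=g_0$ near $\partial D$, so $\mathcal G$ is locally uniformly bounded on the regular set. Vertical segments give a bound near each node as well.

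By (L), $\mathcal G$ is equicontinuous. It is also closed, since the differentials of uniformly convergent concave functions converge almost everywhere. This proves the claim.

Choose $F\in\mathcal G$ whose maximum $c$ is as large as possible. Suppose that $\{F=c\}$ has non-empty interior, and let $Z$ be the closure of that interior. By Lemma 3.2, $Z$ is a subsurface of the above kind. Extend $h=h_{Z,\delta'}$ by zero.

Near all but finitely many points of $\partial Z$, we have $F=c+a\lambda$ outside $Z$, with $\lambda$ affine and $a\ge1$ an integer. There
$$F+h=c+\min(a\lambda,\lambda),$$
which is concave. Thus $F+h$ belongs to $\mathcal G$ and has a larger maximum, a contradiction. ∎

### Layers

Fix such an $F$. By Lemma 3.2, the components of its level sets are points, polygonal arcs and polygonal circles.

Triangulate $D$ by flat triangles on which $F$ is affine, with the nodes and corners among the vertices. Choose levels $0=t_0<\dots<t_r=\max F$ that include the values of $F$ at all vertices. We are free to add further levels later.

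A *layer* is a component of some $\{t_j<F<t_{j+1}\}$. It is an open annulus, which edges of the triangulation cut into a cycle of convex pieces. Those of these edges across which $F$ is not affine are its *creases*. The lowest layer is bounded below by $\partial D$, and it has a crease exactly when $D$ has a corner.

Let $\Lambda$ be any other layer, with lower level $c$ and lower frontier $C$. Every point of $C$ is in case (d) of Lemma 3.2, with $F>c$ inside the sector. Hence $C$ is a circle component of $\{F=c\}$, and it is the upper frontier of a single layer $\Lambda'$. A crease of $\Lambda$, or of $\Lambda'$, ends at $z\in C$ exactly when the corresponding sector at $z$ is not a half-plane. Lemma 2.3 now gives:

> **(A)** If a crease of $\Lambda'$ ends at $z$, so does a crease of $\Lambda$.
>
> **(B)** If a crease of $\Lambda$ ends at $z$ and no crease of $\Lambda'$ does, then $z$ is a node and one of its eigen half-lines enters $\Lambda'$.

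**Lemma 3.4.** *If $D$ has a corner, then every layer has a crease, and no level set of $F$ contains a closed straight curve.*

*Proof.* The first claim follows from (A) by induction on the level. A circle component $C$ of a positive level contains the upper frontier of a layer. At the upper end of a crease of this layer, one sector bounded by $C$ has angle greater than $\pi$. The other then has angle less than $\pi$, so $C$ is not straight there. ∎

### Proof of Proposition 3.1 for a compact disc

Let $S=D$. For a ray $\gamma$, put $u=F\circ\gamma$. This function is bounded, concave and piecewise affine, with integer slopes.

**1.—** Suppose that $D$ has a corner and that $\gamma$ never reaches $\partial D$. Then $u$ is eventually constant or eventually strictly monotone. Add its limit $c$ to the levels.

Suppose first that $u$ is eventually constant. Being locally injective and impossible to prolong, $\gamma$ then runs forever round a circle in $\{F=c\}$. This contradicts Lemma 3.4.

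Otherwise a tail of $\gamma$ lies in one layer $\Lambda$. It cannot stay in one convex piece, since it would then have an end point and could be prolonged. So it enters each piece by one lateral edge and leaves by the other, and it crosses some fixed crease infinitely often. Each crossing lowers $u'$ by at least $1$. Therefore $u$ eventually decreases, $c$ is the lower level of $\Lambda$, and the crossing points tend to the lower end $z$ of the crease.

Near $z$, the closure of $\Lambda$ is a flat convex sector. Let $\mu_1,\mu_2$ be the linear functions that equal $F-c$ on the two sides of the crease. They are independent, and by concavity $\mu_i\ge F-c\ge0$ on the sector.

At a late crossing, $\mu_1$ and $\mu_2$ take the same small value $\eta$, and both decrease along $\gamma$. From then on $\gamma$ is confined to the part of the sector where
$$0\le\mu_1\le\eta,\qquad 0\le\mu_2\le\eta .$$
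For small $\eta$ this part lies in the flat chart. There $\gamma$ is an ordinary segment and cannot cross the crease again, a contradiction.

**2.—** Suppose that $\gamma(s)=\gamma(s')$ with $a<s<s'$. Necessarily $s'>T$. Since $u$ is concave and $u(a)=u(T)$,
$$u(s)=u(s')\le u(a).$$
Hence the left derivative of $u$ at $s$ is not positive. Together with $u(s)=u(s')$, concavity then forces $u$ to be constant from a time slightly before $s$ up to $s'$. So $\gamma$ goes round a whole circle in a level set, and this circle is straight at every point. This contradicts Lemma 3.4.

**3.—** Suppose that $D$ has no corner. The set where $F$ is maximal contains no circle, because $F$ would have a local minimum inside the circle and so be constant on an open set. This set therefore contains a point in case (b) of Lemma 3.2, and the layer below that point has a crease.

Take a layer with a crease whose level is as low as possible. It is not the lowest layer. By (B), its lower frontier contains a node with an eigen half-line along which $F$ decreases. Along a ray $\gamma$ in that direction $u$ is strictly decreasing, so $\gamma$ is injective.

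If $\gamma$ did not reach $\partial D$, a tail of it would lie in a layer $\Lambda$ without creases and approach its lower frontier $C$. Then $\Lambda\cup C$ is flat, with straight boundary. Develop it so that $y$ is a positive multiple of $F-F|_C$. The holonomy is
$$(x,y)\mapsto(x+L+ny,\ y),\qquad L>0 .$$
For small $\eta$, the universal cover of $\{0\le y\le\eta\}$ is therefore the whole strip $\mathbb R\times[0,\eta]$. A straight path in this strip with $y$ decreasing reaches $y=0$. So $\gamma$ could be prolonged, a contradiction. ∎

### The non-compact case

**Lemma 3.5.** *Let $S$ be admissible and non-compact. Every compact subset has a neighbourhood $D\supset K_0$ with the following properties.*

- *$D$ is a compact nodal disc with a corner, and $S\setminus D$ has finitely many components.*
- *A ray from $\operatorname{int}D$ that reaches $\partial D$ either ends there, or continues injectively in $S\setminus D$ until it ends on $\partial S$ or escapes.*

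*Proof.* Choose a compact connected set $K$ that meets $\partial S$ and is a neighbourhood of both $K_0$ and the given set. Put $\psi=\max(|A_1|,|A_2|)$. This function is convex in charts and has no local maximum in $\operatorname{int}S$. Take $R$ greater than the values of $\psi$ on the frontier of $K$, and let $D$ be the component containing $K$ of the compact set $K\cup\{\psi\le R\}$.

The set $D$ is a neighbourhood of $K$. Elsewhere it is locally the intersection of a cone and a square. Its local dimension is locally constant, hence equal to $2$, so $D$ is a nodal surface. Its frontier consists of finitely many segments, so $S\setminus D$ has finitely many components.

A Jordan curve in $\operatorname{int}D$ bounds a disc in $S$. That disc lies in $D$, since otherwise $\psi$ would have an interior local maximum. Hence $D$ is a disc.

The circle $\partial D$ meets both $\partial S$ and $\operatorname{int}S$. At a point where it leaves $\partial S$, the cone of $D$ is strictly smaller than that of $S$. This point is a corner.

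Suppose that a ray reaches $\partial D$ at an interior point of $S$. Along the ray $\psi$ is convex and reaches $R$ from below, so it is strictly increasing from then on. The rest of the ray thus lies in $S\setminus D$, and $A$ maps it injectively into a line, at constant speed. Over a bounded time interval it stays in a compact set, and so has a limit, because $A$ is a local chart. It therefore ends on $\partial S$ or escapes. ∎

Items 1 and 2 of Proposition 3.1 for non-compact $S$ follow by applying the compact case to a disc $D$ whose interior contains the initial point of the ray, or the loop $\gamma([a,T])$. This completes the proof of the proposition.

## 4. Moment polygons for almost-toric momentum maps

We need the nodal slide of [Sy] in a form that allows the path to pass through other nodes and to run to the boundary or to infinity.

Let $S$ be admissible, $c$ a node of multiplicity $k$, and $\gamma$ an injective straight path leaving $c$ along an eigen half-line. Assume that $\gamma$ ends at a regular point, ends on $\partial S$, or is an escaping ray.

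Keep the affine structure off $\gamma$. At a regular point of $\gamma$ other than its end, take a chart $(x,y)$ in which $\gamma$ runs up the $y$-axis, and replace it by
$$(x,\ y-kx_+). \tag{1}$$
Two such charts differ by a map $(x,y)\mapsto(\pm x,\,y+nx+b)$, and so do their replacements. We call this operation the *slide along $\gamma$*.

**Lemma 4.1.** *The slide defines an admissible nodal surface $S'$ in which $\gamma$ is straight and $c$ is regular. The other nodes persist, with their multiplicities. A regular end point of $\gamma$ becomes a node of multiplicity $k$, whose eigen half-lines lie along $\gamma$ and its prolongation. An end point on $\partial S$ becomes a corner.*

*Proof.* At $c$ we may assume that $\gamma=L^+$ in $N_k$. Then (1) turns the second chart of $N_k$ into $(x,y)$, so $c$ becomes regular. At a regular end point, the new chart below it and the old chart above it form the atlas of $N_k$.

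At an end point on $\partial S$, the cone contains the negative $y$-axis in its interior, so it has the form $\{y\le\min(ax,bx)\}$. It becomes
$$\{y\le\min(ax,bx)-kx_+\},$$
which is rational and strictly convex.

At a node $z$ passed by $\gamma$, one side of $\gamma$ is a half-plane. Give it coordinates in which it is $\{x\ge0\}$ and $\gamma$ runs up the $y$-axis. Let $\sigma$ be $(x,y)\mapsto(x,y-kx)$ on this side and the identity on the other. By (1), $\sigma$ is an isomorphism from $S'$ to $S$ near $z$. We use $\sigma$ to match the eigen half-lines of $z$ before and after the slide. The sectors bounded by $\gamma$ are unchanged, so $\gamma$ remains straight.

It remains to check admissibility, which is clear if $\gamma$ is compact. If $\gamma$ escapes, take $D$ as in Lemma 3.5 with $c\in\operatorname{int}D$. Join the point where $\gamma$ leaves $D$ to $\partial S$ by an arc through $\operatorname{int}D$. Together with the tail of $\gamma$, this gives a properly embedded line in $\operatorname{int}S\cong\mathbb R^2$, which divides $S$ into two sides.

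On $S\setminus D$, keep $A$ on one side, and on the other compose it with the affine shear prescribed by (1). The result is locally a chart of $S'$, and it tends to infinity. ∎

A *broken line* will mean a path made of finitely many rational segments, the last of which may be a half-line going to infinity.

**Theorem 4.2.** *Let $\Phi$ be almost-toric, with admissible base $B$. Assume that $M$ is non-compact or that $\Phi$ has an elliptic-elliptic point. Let $c_1,\dots,c_m$ be the nodes, in any order, with multiplicities $k_i$, and let $\epsilon_i$ be either eigen half-line at $c_i$. Then there are broken lines $\ell_1,\dots,\ell_m$ and a homeomorphism $f:B\to P\subset\mathbb R^2$ with the following properties.*

1. *The cut $\ell_i$ starts at $c_i$ and ends on $\partial B$ or goes to infinity. It is straight except where it meets an earlier cut or an earlier part of itself. Its initial direction is $\epsilon_i$, transported as in Lemma 4.1 if an earlier cut passes through $c_i$.*
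2. *Off the cuts, $f$ is locally an integral affine chart. There $f\circ\pi$ generates a $\mathbb T^2$-action whose orbits are the components of the fibres of $\Phi$.*
3. *At all but finitely many points $p$ of the cuts, take a chart $(x,y)$ in which the cuts lie on the $y$-axis. Then, up to an integral affine map,*
$$f(x,y)=(x,\ y-k(p)\,x_+).$$
*Here $k(p)$ is the sum of $\pm k_i$ over the passages of the cuts through $p$, with sign $+$ for upward passages.*
4. *$P$ is a closed rational convex polygon, with finitely many vertices in each compact set.*

*Given the cuts, $f$ is unique up to $GL(2,\mathbb Z)\ltimes\mathbb R^2$.*

*If $M$ is compact and has no elliptic-elliptic point, the same conclusions hold provided that a ray from $c_1$ in the direction $\epsilon_1$ is injective and reaches $\partial B$. Such a pair $(c_1,\epsilon_1)$ always exists.*

*Proof.* **1.— Removing one node.** Let $S$ be admissible, and either non-compact or with a corner. Let $\gamma$ be a ray leaving a node along a prescribed eigen half-line. By Proposition 3.1(1), it ends on $\partial S$ or escapes. If it is injective, we slide along it and the node disappears.

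Otherwise let $T$ be the first time at which $\gamma$ returns to an earlier point, say $\gamma(T)=\gamma(a)$ with $0\le a<T$. Choose $T'\in(a,T)$ with $\gamma(T')$ regular, and slide along $\gamma|_{[0,T']}$. The new surface $S'$ satisfies the same hypotheses as $S$.

In $S'$ the loop $\gamma|_{[a,T]}$ is still straight, and it passes through the new node $\gamma(T')$ along the two eigen half-lines. Prolong the loop to a ray $\gamma'$ of $S'$. By Proposition 3.1(2), applied in $S'$, this ray is injective on $\{t\ge T'\}$. By Proposition 3.1(1), it ends on the boundary or escapes. A second slide, along $\gamma'|_{\{t\geq T'\}}$, removes the node.

**2.— Removing all nodes.** Apply step 1 to $c_1,\dots,c_m$ in turn, and let $\ell_i$ be the path followed by $c_i$. By Lemma 4.1 the hypotheses persist. In the compact case without corners, begin with the ray supplied by Proposition 3.1(3). That slide creates a corner, after which step 1 applies.

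Each slide is piecewise affine, so compact parts of the cuts consist of finitely many segments of the original structure. Two half-lines that are straight for the same structure near infinity are eventually disjoint or eventually equal, as one sees by applying $A$. By induction, each cut has only finitely many bends, and the cuts meet in finitely many points, segments and half-lines. This proves item 1.

**3.— Developing.** We now have an admissible structure on $B$ with no nodes. Since $B$ is simply connected, this structure has a developing map $f:B\to\mathbb R^2$. It is locally a homeomorphism onto a neighbourhood of the vertex of a cone.

The map $f$ is proper. This is clear if $B$ is compact. Otherwise take $D$ as in Lemma 3.5. On each of the finitely many components of $B\setminus D$, the map $f$ is the composite of $A$ with an invertible affine map, and so tends to infinity.

By Theorem 2.5, $f$ is a homeomorphism onto a closed convex set. This set is locally a rational cone, which proves item 4.

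The structure has not been changed off the cuts, which gives item 2. Item 3 follows by adding the contributions (1). Two maps satisfying items 2 and 3 differ by a map that is locally integral affine off a finite set, hence by a single integral affine map. ∎

**Corollary 4.3.** *Let $\Phi$ be almost-toric on a compact $M$. If $\Phi$ has an elliptic-elliptic point, or if $M$ is simply connected, then $B$ is admissible and Theorem 4.2 applies.*

*Proof.* The map $\Phi$ induces an open map from $\operatorname{int}B$ to $\mathbb R^2$, so the compact surface $B$ has non-empty boundary. By [LS, Table 1], it is a disc, an annulus or a Möbius band. In the last two cases it has no corner, and $M$ is a blow-up of a sphere bundle over $\mathbb T^2$ (possibly at no points), so $M$ is not simply connected. ∎

**Remark 4.4.** Let $\Phi=(J,H)$ be semi-toric. By [V], the base $B=\Phi(M)$ is simply connected, has non-empty boundary and has finitely many nodes. For large $R$ there are action variables on $\{|J|>R\}$ with first component $J$, so $B$ is admissible. If $M$ is compact, the minimum of $J$ is attained at a corner.

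All eigen half-lines are vertical, and $J$ remains affine after vertical slides. So no cut bends, and Theorem 4.2 gives the polygons of [V, Theorem 3.8].

The hypothesis on $B$ cannot be weakened.

**Proposition 4.5.** *Suppose that there are finitely many broken lines and a homeomorphism $f:B\to P\neq\mathbb R^2$ satisfying items 2–4 of Theorem 4.2. Then $B$ is admissible.*

*Proof.* The polygon $P$ is simply connected and has non-empty boundary, so the same holds for $B$. By items 2 and 3 there are finitely many nodes. Take a closed round disc $\Delta\not\subset P$ containing their images. Each component of $P\setminus\Delta$ is simply connected, so the original affine structure has a developing map $A$ on its preimage. The cuts divide these preimages into finitely many regions, and on each region $A$ is the composite of $f$ with an invertible affine map. Hence $|A|\to\infty$. ∎

## 5. Duistermaat–Heckman measures

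Let $M$ be compact, $f$ as in Theorem 4.2, and $\xi$ a primitive integral linear form. The continuous function $K=\xi\circ f\circ\pi$ generates a circle action off the cuts. Write the image of the Liouville measure under $K$ as $(2\pi)^2\rho(t)\,dt$.

**Corollary 5.1.** *The function $\rho$ is concave and piecewise linear on $K(M)$. At an interior point $t$ of $K(M)$,*
$$
\rho'(t+0)-\rho'(t-0)=-\sum_{v}\frac{|\det(u_v,u_v')|}{|\xi(u_v)\,\xi(u_v')|}.
$$
*The sum is over the vertices $v$ of $P$ with $\xi(v)=t$, and $u_v,u'_v$ are the primitive edge vectors at $v$.*

*The numerator is $1$ at a corner of $B$ reached by no cut. It is $k_id^2$ where a single cut $\ell_i$ ends inside a side of $B$, with $d$ the determinant of the primitive directions of the cut and the side.*

*Proof.* By the action-angle theorem, $f\circ\pi$ sends the Liouville measure to $(2\pi)^2$ times the Lebesgue measure on $P$. So $\rho(t)$ is the lattice length of $P\cap\{\xi=t\}$, and the formula records the changes of slope of $\partial P$. The corners of $B$ are unimodular. At the end of a cut, (1) changes the edge vector $(d,q)$ into $(d,q-k_id)$, which gives the last claim. ∎

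For a semi-toric system and $K=J$, a cut contributes $k_i$ and a corner with weights $a,b$ contributes $1/|ab|$. This is the jump formula of [V].

## 6. Moment polytopes in higher dimensions

Let $M$ be compact and connected, of dimension $2n$. A *toric-focus* system [RWZ] is an integrable system whose singularities are non-degenerate, have no hyperbolic block, and satisfy Zung's non-splitting condition [Z]. Its base $B$ is a manifold with corners, integral affine off finitely many connected immersed *sheets* of codimension two.

We use only the following description of $B$ [RWZ, §5], which may be taken as the hypothesis of this section. Near each point there are continuous coordinates $\varphi=(x_1,y_1,\dots,x_r,y_r,z)$ onto a neighbourhood of $0$ in $\{z_1,\dots,z_e\ge0\}$, such that:

- the $x_j$ and $z_i$ are affine functions and form part of a smooth chart;
- the branches of sheets through the point are the sets $\{x_j=0,\ y_j=h_j\}$, where $h_j$ is a continuous function of the other coordinates;
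- off the sheets, $\varphi$ is an affine chart, except that near $\{x_j=0,\ y_j>h_j\}$ one must replace $y_j$ by $y_j+k_j(x_j)_+$, where $k_j>0$.

As in $N_k$, the substitution $y_j\mapsto-y_j-k_j(x_j)_+$ exchanges the two sides of a branch.

**Theorem 6.1.** *Assume that $B$ is simply connected and that its linear monodromy group is abelian. Then each sheet $\Sigma$ lies in a level set $W$ of a global affine function, and divides $W$ into two halves.*

*For every choice of one closed half for each sheet, there is a homeomorphism $f$ from $B$ onto a rational convex polytope that is locally an integral affine chart off the chosen halves. Across each half, $df$ jumps by the monodromy of the corresponding sheet.*

*Proof.* **1.— Global functions and vector fields.** Since $B$ is simply connected, the monodromy is generated by loops around sheets. These act by transvections $v\mapsto v+\alpha(v)w$ with $\alpha(w)=0$, where locally $\alpha=dx_j$ and $w=k_j\partial_{y_j}$. Two such transvections commute only if $\alpha(w')=\alpha'(w)=0$. Hence all the $\alpha$ and $w$ are invariant under the monodromy.

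In any local model, $\alpha$ is therefore a constant combination of the $dx_j$ and $dz_i$, and $w$ is a constant vector. So each sheet $\Sigma_a$ has a smooth global affine function $\lambda_a$ vanishing on it, and a global vector field $w_a$ whose local flow is by translations. They satisfy
$$d\lambda_a(w_b)=0\qquad\text{for all }a,b. \tag{2}$$
A sheet cannot cross itself, because distinct branches at a point have independent $dx_j$.

**2.— The two halves.** Fix a sheet and drop the index. By Theorem 2.5, $\lambda$ is open onto its image. Also $0$ is not an extreme value of $\lambda$. A partition of unity therefore gives inward-pointing vector fields on $\{\lambda\le0\}$ and on $\{\lambda\geq0\}$, along which $\lambda$ has derivative $1$ and $-1$ respectively. Their flows retract $B$ onto $W=\{\lambda=0\}$, so $W$ is connected and simply connected.

The flow of $w$ gives $\Sigma$ a two-sided collar in $W$. Hence $\Sigma$ divides $W$ into two closed halves $W^\pm$. Changing the sign of $w$ if necessary, we may assume that the chosen half is $W^+$ and that $w$ points into it.

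**3.— A flat structure.** At $p\in B$, choose $\varphi$ so that each side $\{x_j=0,\ y_j\ge h_j\}$ lies in the chosen half of its sheet. Take as a new chart
$$
\tilde\varphi=\varphi-\sum_{a:\ p\in W_a^+\setminus\Sigma_a}(\lambda_a)_+\,w_a. \tag{3}
$$
By (2), the piecewise shears in (3) are commuting homeomorphisms that preserve every $\lambda_a$.

Near a neighbouring point $p'$ off the sheets, $\tilde\varphi$ equals, up to an affine map, an old affine chart minus $\sum_{a:\,p'\in W_a^+}(\lambda_a)_+w_a$. This description does not depend on $p$. The transitions between new charts are thus affine off the sheets, and hence everywhere, since the sheets do not locally disconnect $B$. The shears are monodromies, so they preserve the lattice.

Let $f:B\to\mathbb R^n$ be an integral developing map of the new structure. It sends each $w_a$ to a non-zero constant vector. Since $B$ is compact, the orbits of $w_a$ have uniformly bounded duration.

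**4.— Every orbit of $w$ in $W$ meets $\Sigma$.** By the bound just obtained, the set of points of $W$ whose orbit meets $\Sigma$ is closed. It is also open. Indeed, suppose that $p$ flows to $s\in\Sigma$, say in positive time. At every point of this orbit segment before $s$, the vector $w$ points weakly into the local cone, and at $s$ it is tangent to all the faces. So the points of $W$ near $p$ flow to points near $s$, whose orbits meet $\Sigma$. As $W$ is connected, the claim follows.

Orbits cross $\Sigma$ only from $W^-$ to $W^+$. A point $p\in W^+\setminus\Sigma$ is therefore reached from $\Sigma$ in positive time. It follows that $dz_i(w)\le0$ for every facet $\{z_i=0\}$ through $p$.

**5.— Convexity.** In the chart (3), $B$ is given by the inequalities
$$z_i+\sum_a(\lambda_a)_+\,dz_i(w_a)\ge0,\qquad 1\le i\le e .$$
By step 4 the left-hand sides are concave, so they define a convex polyhedral cone. Its facets are rational because those of $B$ are. Theorem 2.5 now shows that $f$ is a homeomorphism onto a rational convex polytope. ∎

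Over a simply connected base, the monodromy is abelian whenever a $\mathbb T^{n-1}$-action preserves the system, since all the $w_a$ are then parallel. It is also abelian for a product of compact semi-toric systems with focus-focus points, where the largest such torus has dimension only $n/2$.

## 7. Examples

### 7.1 The projective plane

Trade the three corners of the moment triangle of $\mathbb{CP}^2$ for nodes [Sy]. The three monodromies have no common invariant covector, so no Hamiltonian circle action preserves the fibres.

Cutting outwards at all three nodes gives back the triangle. If we cut inwards, all three cuts pass through the centre, where the second and third bend. The resulting polygon is obtained by mutating once at each original vertex. In the notation of [Vi], the Markov triples are
$$(1,1,1)\to(2,1,1)\to(2,5,1)\to(2,5,29),$$
so $P$ is a moment triangle of $\mathbb P(2^2,5^2,29^2)$.

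### 7.2 A closed eigenline

In the previous example, place the nodes at affine distance $2\eta$ from the boundary, with $\eta$ small, and perform an almost-toric blow-up of size $\eta$ on one side [LS]. The eigenline of the fourth node is the closed straight curve at distance $\eta$ from $\partial B$.

No straight cut from this node reaches the boundary. So broken cuts cannot be avoided in Theorem 4.2, and the restriction on $(c_1,\epsilon_1)$ in the case without corners is necessary.

### 7.3 A six-dimensional system with no polytope

Let $p:X\to S^2\subset\mathbb R^3$ be a Lagrangian fibration of a K3 surface with 24 focus-focus fibres [LS], and let $h:S^2\to[-1,1]$ be the height function. On the simply connected manifold $X\times S^2$, the map $\Phi=(2+h)\,p$ is a toric-focus system with connected fibres. Its base is a spherical shell. This is compact and simply connected and has non-empty boundary, but it is not homeomorphic to a convex set. So the hypothesis on the monodromy in Theorem 6.1 cannot simply be dropped.

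## 8. Final remarks

The proof of Theorem 4.2 uses only the nodal surface $B$. It therefore applies to almost-toric fibrations in the sense of [Sy], and to bases whose corners are rational but not unimodular.

Two cases are not settled here. The first is that of four-dimensional systems with no elliptic singularity, where the only possible polygon is the whole plane. The second is that of contractible bases with non-abelian monodromy and $n\ge3$. There a sliding sheet will in general run into another sheet whose monodromy does not commute with its own, and we have no analogue of Lemma 4.1.
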